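\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\Eq}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Patch selection with arbitrarily many morphs]{Exclusion, coexistence and evolutionary stability for arbitrarily many patch-selection strategies in stochastic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a population in a randomly fluctuating landscape whose morphs differ only in how they divide their time among patches. Evans, Hening and Schreiber showed that nonzero invasion rates decide the outcome of competition between two morphs. We allow any number of morphs, including a continuum, any covariance of the noise, and invasion rates equal to zero. A concave maximization problem gives the long-term mean abundance in each patch and the growth rate of each morph. With finitely many morphs the population always converges in distribution, and the limit is selected by minimizing entropy relative to the initial abundances. With infinitely many, every limit point is a mixture of stationary distributions indexed by the maximizers. For nonsingular noise and a given region of strategies, convergence holds for every positive initial density if and only if the maximizer is unique, and this can fail with three patches. We also answer three questions of Evans, Hening and Schreiber. For nonsingular noise, every viable landscape has a unique evolutionarily stable strategy, it displaces every polymorphism, and it is reached almost surely by arbitrarily small mutations.
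\end{abstract}

\maketitle

\section{Introduction}

Where an individual spends its time determines both the competitors it meets and the environmental risks it runs. In a constant environment, selection on habitat use tends to equalize per-capita growth rates across occupied patches \citep{FL69}. In a fluctuating environment it also rewards the spreading of risk, even into patches that could not sustain a population \citep{S12}. Habitat preferences are often heritable and variable \citep{JH91}, so a theory of their evolution has to say what happens when many of them compete at once.

\citet{EHS15} settled the case of two morphs with nonzero invasion rates. If one morph cannot invade a viable resident, the time-averaged distribution of the pair converges to the stationary distribution of the resident alone. If each can invade the other, the pair converges to a stationary distribution under which both are present. They also showed that two-patch landscapes have an evolutionarily stable strategy (ESS), and asked three questions. Does an ESS exist for more than two patches? Does it displace polymorphic populations? Is it convergence stable? \citet{SHN23} later extended the first-order conditions for an ESS to coevolving species.

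The theory of stochastic communities has since grown considerably. \citet{HN18} gave criteria for coexistence and extinction in any finite dimension, \citet{HNS22} classified generic three-species systems, and \citet{NS20} developed a method for proving extinction in time average at a zero invasion rate. The work closest to ours is that of \citet{RO26}, on Lotka--Volterra systems with nonsingular noise and a Volterra--Lyapunov stable interaction matrix. It identifies the survivors and all growth rates, and proves that occupation measures converge, even when some invasion rates vanish. When all species survive, it also gives exponential convergence in total variation. For patch selection, these hypotheses require the strategies to be linearly independent, so there can be no more morphs than patches. Moreover, when some morphs are lost, convergence of occupation measures is weaker than convergence in distribution. \citet{BHT26} illustrate this gap and give a criterion that closes it. Their criterion assumes almost sure convergence to the extinction set, which fails already for the stochastic logistic equation with zero stochastic growth rate.

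This leaves the question, ``Does every polymorphism settle to a statistical equilibrium, and if so, to which one?'' To answer it, we formulate the model for an arbitrary initial measure of strategies in Section 2, and define invasion rates into polymorphic communities in Section 3. Section 4 contains the main results. The answer is always yes for finitely many morphs. For a continuum we describe the possible limits and give a necessary and sufficient condition for convergence from all initial densities. In Section 5 we answer the three questions about the ESS, and in Section 6 we discuss what remains open. The longer proofs are in the appendices.

\section{The polymorphic model}

There are $n\ge2$ patches, with intrinsic growth rates $\mu_i\in\R$ and strengths of competition $\kappa_i>0$. The environment is a Brownian motion $(E_t)$ in $\R^n$ with covariance matrix $\Sigma$. \emph{Unless stated otherwise, $\Sigma$ may be singular.} A \textbf{patch-selection strategy} is a point of the simplex $\Delta=\{\alpha\in\R^n_+:\sum_i\alpha_i=1\}$. Put
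\[
\la x,y\ra=\sum_i\kappa_ix_iy_i,\qquad \|x\|=\la x,x\ra^{1/2},\qquad r(\alpha)=\alpha\cdot\mu-\tfrac12\alpha\cdot\Sigma\alpha,
\]
where the dot is the standard inner product. The abundances of morphs playing distinct strategies $\alpha^1,\dots,\alpha^k$ satisfy
\begin{equation}\label{e:finite}
dX^j_t=X^j_t\Big(\alpha^j\cdot\mu-\sum_{l=1}^k\la\alpha^j,\alpha^l\ra X^l_t\Big)dt+X^j_t\,\alpha^j\cdot dE_t .
\end{equation}
For $k=2$ this is the model of \citet{EHS15}.

For compact $S\subseteq\Delta$, let $\M(S)$ be the finite nonnegative measures on $S$ with the weak topology. Its closed subsets of bounded mass are compact. Write $\nu(f)=\int f\,d\nu$, and let $u(\nu)=\int\alpha\,\nu(d\alpha)$ be the vector of abundances in the patches. Set $N^i_t=E^i_t/\kappa_i$, so that $\alpha\cdot E_t=\la\alpha,N_t\ra$. By It\^o's formula, \eqref{e:finite} says that $\nu_t=\sum_jX^j_t\delta_{\alpha^j}$ satisfies
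\begin{equation}\label{e:model}
\nu_t(d\alpha)=\exp\big(t\,r(\alpha)+\la\alpha,N_t-z_t\ra\big)\,\nu_0(d\alpha),\qquad z_t=\int_0^tu(\nu_s)\,ds .
\end{equation}
We take \eqref{e:model} as the definition of the model for any $\nu_0\in\M(\Delta)$. The support of $\nu_t$ does not change in time. We abbreviate $u_t=u(\nu_t)$ and $M_t=\nu_t(\Delta)$. The following facts are proved in Appendix A.

\begin{proposition}\label{P:basic}
For every $\nu_0$ and every continuous path $N$, equation \eqref{e:model} has a unique solution for all $t\ge0$, and $\nu_t$ is continuous in $(t,\nu_0)$. Moreover:
\begin{itemize}
\item $(\nu_t)$ is a Markov process whose semigroup $(P_t)$ preserves bounded continuous functions;
\item $\sup_t\E M_t^p<\infty$ for every $p\ge2$;
\item almost surely, $\int_0^tM_s^2\,ds=O(t)$ as $t\to\infty$.
\end{itemize}
\end{proposition}

\section{Saturated equilibria and invasion rates}

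For $m\in\M(\Delta)$ and $\beta\in\Delta$ define
\[
I_m(\beta)=r(\beta)-\la\beta,u(m)\ra,\qquad F(m)=m(r)-\tfrac12\|u(m)\|^2 .
\]
Call $m$ an \emph{equilibrium} if $I_m=0$ on $\supp m$. An equilibrium $m\in\M(S)$ is \textbf{saturated} in $S$ if $I_m\le0$ on $S$. Let $\Eq(S)$ be the set of these. In deterministic competition models they are known as evolutionarily stable distributions, and their variational description is classical \citep{M70,CJR10,JR11}. We include the short proof.

\begin{proposition}\label{P:var}
The set $\Eq(S)$ is the set of maximizers of $F$ on $\M(S)$. It is nonempty, compact and convex. All its elements have the same vector $u(m)=:u_S$, and $\max_{\M(S)}F=\frac12\|u_S\|^2$.
\end{proposition}

\begin{proof}
The function $F$ is continuous and concave. It tends to $-\infty$ with the mass of $m$, because that mass is the sum of the coordinates of $u(m)$. So the maximizers form a nonempty compact convex set. Expanding the square gives
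\begin{equation}\label{e:expand}
F(m')-F(m)=(m'-m)(I_m)-\tfrac12\|u(m')-u(m)\|^2 .
\end{equation}
If $m$ is a maximizer, take $m'=m+s\delta_\beta$ and $m'=(1-s)m$ and let $s\downarrow0$. We get $I_m\le0$ on $S$ and $m(I_m)\ge0$, so $m\in\Eq(S)$. Conversely, if $m\in\Eq(S)$, then $F(m')\le F(m)-\frac12\|u(m')-u(m)\|^2$ for all $m'\in\M(S)$. Thus $m$ is a maximizer and every maximizer has the same $u$. Finally, $m(I_m)=0$ means that $m(r)=\|u(m)\|^2$.
\end{proof}

The \textbf{invasion rate} of $\beta$ into the community formed by $S$, and the set of neutral strategies in $S$, are
\[
\I(S,\beta)=r(\beta)-\la\beta,u_S\ra,\qquad Z(S)=\{\beta\in S:\I(S,\beta)=0\}.
\]
Thus $\I(S,\cdot)\le0$ on $S$, and
\begin{equation}\label{e:E}
\Eq(S)=\{m\in\M(Z(S)):u(m)=u_S\}.
\end{equation}
We set $u_\emptyset=0$. For a single resident, $u_{\{\alpha\}}=r(\alpha)^+\alpha/\|\alpha\|^2$, so $\I(\alpha,\beta):=\I(\{\alpha\},\beta)$ is the invasion rate of \citet{EHS15}.

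By \eqref{e:E}, $\Eq(S)$ is a single point if $Z(S)$ is linearly independent. Suppose that $\Sigma$ is positive definite, so that $\I(S,\cdot)$ is a strictly concave quadratic. Then $Z(S)$ is Lebesgue null in $\Delta$. It has at most one point if $S$ is convex and at most two if $n=2$, and in both cases $\Eq(S)$ is a single point.

Each equilibrium gives rise to a stationary distribution. For a measure $m$ and $y\in\R^n$, let $m^y(d\alpha)=e^{\la\alpha,y\ra}m(d\alpha)$, and call $\Lambda_m=\{m^y:y\in\R^n\}$ the \emph{leaf} of $m$. Two leaves are either equal or disjoint.

\begin{proposition}\label{P:leaf}
Let $m$ be an equilibrium. The map $u$ is injective on $\Lambda_m$. The leaf is invariant and carries a unique stationary distribution $\pi_m$. For every $\nu_0\in\Lambda_m$, the law of $\nu_t$ converges weakly to $\pi_m$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Otherwise let $L$ be the linear span of $\supp m$, and for $y\in L$ put
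\[
V(y)=\int\big(e^{\la\alpha,y\ra}-1-\la\alpha,y\ra\big)\,m(d\alpha).
\]
Gradients and projections refer to $\la\cdot,\cdot\ra$. The Hessian of $V$ is positive definite on $L$, and $\nabla V(y)=u(m^y)-u(m)$. Hence $\nabla V$ is a diffeomorphism onto its image. It follows that $u$ is injective on $\Lambda_m$ and that $y\mapsto m^y$ is a homeomorphism from $L$ to $\Lambda_m$.

Since $r(\alpha)=\la\alpha,u(m)\ra$ on $\supp m$, the solution started from $m^{y_0}$ is $m^{y_t}$, where
\begin{equation}\label{e:langevin}
dy_t=-\nabla V(y_t)\,dt+dN^L_t
\end{equation}
and $N^L$ is the projection of $N$ on $L$. The convex function $V$ has its unique minimum $V(0)=0$, so $\la y,\nabla V(y)\ra\ge V(y)\ge c\|y\|-C$ for some $c,C>0$. It\^o's formula for $\|y_t\|^2$ now gives $\int_0^t\E\|y_s\|\,ds=O(t)$. By the Krylov--Bogoliubov theorem, \eqref{e:langevin} has a stationary distribution $\rho_m$.

Let $y'_t$ be a stationary solution with law $\rho_m$, and $y_t$ any solution with the same noise. Then
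\[
\tfrac12\tfrac{d}{dt}\|y_t-y'_t\|^2=-\la y_t-y'_t,\nabla V(y_t)-\nabla V(y'_t)\ra ,
\]
which is negative unless $y_t=y_t'$. By Birkhoff's theorem, $y'$ almost surely spends infinite time in some ball of random radius. If $\|y_t-y'_t\|$ decreased to a positive limit, then by compactness the right side would be bounded away from zero at those times, which is impossible. So $y_t-y'_t\to0$ almost surely, and the law of $y_t$ converges to $\rho_m$. This also proves uniqueness. Take $\pi_m$ to be the image of $\rho_m$.
\end{proof}

\section{Exclusion and protected polymorphisms}

The first main result says that the invasion rates $\I(S,\cdot)$ are the realized growth rates of the morphs. In particular, these depend on the initial population only through its support. The proof is in Appendix B.

\begin{theorem}\label{T:exclusion}
Let $\nu_0\ne0$ have support $S$. Almost surely,
\begin{equation}\label{e:averages}
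\frac1t\int_0^tu_s\,ds\to u_S,\qquad\frac1t\int_0^t\nu_s\big(|\I(S,\cdot)|\big)\,ds\to0,
\end{equation}
and, for all Borel sets $B$ with $\nu_0(B)>0$,
\begin{equation}\label{e:exponent}
\lim_{t\to\infty}\frac1t\log\nu_t(B)=\operatorname*{ess\,sup}_{\beta\in B}\I(S,\beta),
\end{equation}
where the essential supremum is taken with respect to $\nu_0$.
\end{theorem}

The second describes the distribution of the population at large times, together with the occupation measures $\Pi_t=\frac1t\int_0^t\delta_{\nu_s}\,ds$. It makes no assumption on the signs of the invasion rates. The proof is in Appendix C.

\begin{theorem}\label{T:main}
Let $\nu_0\neq0$ have support $S$. Then $\E u_t\to u_S$. The laws of $\nu_t$ are tight, and each of their limit points as $t\to\infty$ is a mixture of the $\pi_m$, $m\in\Eq(S)$. Almost surely the same holds for $\Pi_t$.

In each of the following cases, the law of $\nu_t$ converges weakly to $\pi_m$, and almost surely so does $\Pi_t$.
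\begin{itemize}
\item[(a)] $\Eq(S)=\{m\}$. In this case also $\E\nu_t\to m$.
\item[(b)] $\nu_0=\sum_{j=1}^kx_j\delta_{\alpha^j}$ with all $x_j>0$, and $m=\sum_jm_j\delta_{\alpha^j}$ is the unique minimizer over $\Eq(S)$ of
\begin{equation}\label{e:entropy}
\sum_{j=1}^km_j\log(m_j/x_j).
\end{equation}
\end{itemize}
In case \textup{(b)}, the set $A=\{j:m_j>0\}$ consists of the morphs present in at least one element of $\Eq(S)$, and $\E X^j_t\to0$ for $j\notin A$. If in addition $\Sigma$ is positive definite on the span of $\{\alpha^j:j\in A\}$, then the law of $X^A_t=(X^j_t)_{j\in A}$ converges in total variation, and $\frac1t\int_0^tf(X^A_s)\,ds\to\int f\,d\pi_m$ almost surely for each bounded measurable $f$.
\end{theorem}

With finitely many morphs there are therefore three possible fates. Morphs in $A$ persist, in the sense that their limiting abundance is almost surely positive. Morphs outside $Z(S)$ are lost exponentially fast. The remaining ones have growth rate zero and are lost in mean. The set $A$ does not depend on the initial abundances, although the limiting distribution may.

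The mutual invasibility criterion for two morphs extends by testing each morph against the community formed by all the others.

\begin{corollary}\label{C:invasion}
Let $\nu_0$ have finite support $S$, and for $\beta\in S$ put $\ell=\I(S\setminus\{\beta\},\beta)$. If $\ell>0$, then $\beta$ persists. If $\ell<0$, then its abundance is almost surely $e^{\ell t+o(t)}$. If $\ell=0$ and $\Eq(S)$ is a single point, then its mean abundance tends to zero.
\end{corollary}

\begin{proof}
If some $m\in\Eq(S)$ omits $\beta$, then $m\in\Eq(S\setminus\{\beta\})$ and $\ell=I_m(\beta)\le0$. Conversely, if $\ell\le0$, then $\Eq(S\setminus\{\beta\})\subseteq\Eq(S)$ and $\ell=\I(S,\beta)$. Now apply Theorems \ref{T:exclusion} and \ref{T:main}.
\end{proof}

For two morphs we recover Theorems 4.1 and 4.2 of \citet{EHS15}, with no time averaging needed in the first.

It is natural to expect that $\nu_t$ converges in distribution for every $\nu_0$. This is false. The next theorem, proved in Appendix D, shows that condition (a) is exactly what a continuum of morphs requires. Its hypothesis on $\lambda$ holds whenever $\Sigma$ is positive definite and $\lambda$ has a Lebesgue density on $\Delta$.

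\begin{theorem}\label{T:sharp}
Let $\lambda\neq0$ be a finite measure with support $S$ and $\lambda(Z(S))=0$. The law of $\nu_t$ converges for every $\nu_0$ equivalent to $\lambda$ if and only if $\Eq(S)$ is a single point. If it is not, then for all $f$ in a dense $G_\delta$ subset of $L^1_+(\lambda)$, the measure $\nu_0=f\lambda$ is equivalent to $\lambda$ and the law of $\nu_t$ does not converge.
\end{theorem}

\subsection*{Memory and oscillation in a symmetric landscape}
Let $n=3$, let $\mu_i=\kappa_i=1$, and let $\Sigma$ be the identity. With $o=(\frac13,\frac13,\frac13)$ we have $r(\alpha)=\frac56-\frac12\|\alpha-o\|^2$. On the circle $\{\alpha\in\Delta:\|\alpha-o\|=\frac14\}$, $r$ takes a constant value $r_0>0$. Any measure $m$ on this circle with mass $3r_0$ and center of mass $o$ has $I_m=r-r_0$, so it is an equilibrium.

First let $S$ consist of four distinct points $o+e,o-e,o+e',o-e'$ of the circle. Then $\Eq(S)$ consists of the abundance vectors $(p,p,q,q)$ with $2p+2q=3r_0$. All four morphs persist in three patches. The limit remembers the initial state, since \eqref{e:entropy} selects $p^2/q^2=x_1x_2/(x_3x_4)$.

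Next let $S=\{\alpha\in\Delta:\|\alpha-o\|\ge\frac14\}$, so that nearly uniform use of the patches is unavailable. All the equilibria above are saturated in $S$. By Theorem \ref{T:sharp}, a generic positive initial density on $S$ produces a population that does not converge in distribution. By the remarks following \eqref{e:E}, no such example exists with two patches and nonsingular noise.

\section{Evolutionarily stable strategies}

Following \citet{EHS15}, call $\alpha$ an ESS if $\I(\alpha,\beta)<0$ for all $\beta\ne\alpha$. An ESS need not in general be attainable by small mutations, a separate property known as convergence stability \citep{G97}.

Since evolution can pass through polymorphic states, we model it by a \emph{mutation sequence}, in the spirit of \citet{CM11}. Fix a step size $\varepsilon>0$ and an equilibrium $m_0\neq0$ with finite support. Given the history up to $m_j$, choose a parent strategy with probability proportional to $m_j$. Choose a mutant $\beta_j$ uniformly among the strategies within distance $\varepsilon$ of the parent. Let $m_{j+1}$ be an element of $\Eq(\supp m_j\cup\{\beta_j\})$, selected by any measurable rule. By Theorem \ref{T:main}(b), such an equilibrium describes the outcome of competition once the mutant is introduced.

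The next theorem is proved in Appendix E.

\begin{theorem}\label{T:ESS}
Suppose that $\Sigma$ is positive definite and $\max_\Delta r>0$.
\begin{description}
\item[Existence and uniqueness] There is exactly one ESS $\alpha^*$. It is the unique maximizer of $r(\alpha)/\|\alpha\|$. It is also the unique strategy with $r(\alpha)>0$ and
\begin{equation}\label{e:KKT}
\mu_i-\kappa_i\alpha_i\frac{r(\alpha)}{\|\alpha\|^2}-(\Sigma\alpha)_i\le-\frac{\alpha\cdot\Sigma\alpha}2\qquad\text{for all }i .
\end{equation}
\item[Displacement] Suppose that $\alpha^*\in\supp\nu_0$. For $\delta>0$ let $B_\delta$ be the set of $\beta$ with $(\beta-\alpha^*)\cdot\Sigma(\beta-\alpha^*)\ge2\delta$. Then
\[
\limsup_{t\to\infty}\frac1t\log\frac{\nu_t(B_\delta)}{M_t}\le-\delta\quad\text{almost surely}.
\]
Moreover, $\nu_t$ converges in distribution to $Y\delta_{\alpha^*}$, where $Y$ is Gamma distributed with shape $2r(\alpha^*)/(\alpha^*\cdot\Sigma\alpha^*)$ and mean $x^*=r(\alpha^*)/\|\alpha^*\|^2$.
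\item[Convergence stability] If $r(\alpha)>0$ and $\beta\ne\alpha$ lies on the segment from $\alpha$ to $\alpha^*$, then $\I(\alpha,\beta)>0>\I(\beta,\alpha)$. Every mutation sequence converges almost surely to $x^*\delta_{\alpha^*}$.
\end{description}
\end{theorem}

Equality holds automatically in \eqref{e:KKT} for the occupied patches, where it is the mixed-strategy equation of \citet{EHS15}. For a pure strategy, \eqref{e:KKT} is their criterion with the case of equality included. Displacement does not require the ESS to have positive initial abundance. It suffices that strategies arbitrarily close to it are present.

\section{Discussion}

Competition among patch-selection strategies is governed by one concave function. Its maximizers determine the mean use of the landscape and the growth rate of every morph, however many morphs there are. This rules out alternative sets of survivors for a finite collection of morphs, and it makes the ESS the endpoint of evolution when all strategies are available. Initial conditions matter only when the maximizer is not unique. Finitely many morphs then reach a stationary distribution that depends on their initial abundances, while a continuum may keep shifting between different polymorphisms with the same mean patch abundances.

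Several questions remain. Theorem \ref{T:main} gives no rate of convergence in distribution. If $\nu_0$ has infinite support, charges $Z(S)$, and admits several saturated equilibria, we describe the limit points but do not decide when there is only one. Finally, mutation sequences assume that competition is resolved between mutations. The case in which mutation and competition act on the same time scale is not treated here.

\appendix

\section{Proof of Proposition \ref{P:basic}}

In the appendices, $c$ and $C$ denote positive constants that may change from line to line.

Equation \eqref{e:model} is equivalent to the ordinary differential equation
\[
\dot z_t=\int\alpha\,e^{tr(\alpha)+\la\alpha,N_t-z_t\ra}\,\nu_0(d\alpha),\qquad z_0=0 .
\]
The right side has nonnegative coordinates, so $z_t\in\R^n_+$. On $\R^n_+$, the right side and its derivative in $z$ are bounded by $CM_0e^{Ct+C\|N_t\|}$. This gives global existence and uniqueness. If $\nu_0$ converges weakly, the right side converges locally uniformly, so Gronwall's lemma gives continuous dependence. Uniqueness and the independence of Brownian increments give the Markov property, and dominated convergence gives the assertion about $P_t$. We also have, for Borel $B$,
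\begin{equation}\label{e:crude}
\nu_{t+s}(B)\le\nu_t(B)\,e^{Cs+C\|N_{t+s}-N_t\|}.
\end{equation}
In particular, all moments of $M_t$ are bounded on bounded time intervals.

The mass $M_t$ is a smooth function of $(t,z_t,N_t)$, and It\^o's formula gives
\begin{equation}\label{e:mass}
dM_t=(\mu\cdot u_t-\|u_t\|^2)\,dt+u_t\cdot dE_t,\qquad cM_t\le\|u_t\|\le CM_t .
\end{equation}
For $p\ge2$ it follows that $\frac d{dt}\E M_t^p\le C\,\E M_t^p-c\,\E M_t^{p+1}\le C'-\E M_t^p$, with constants depending on $p$. So $\E M_t^p$ is bounded.

Let $H_t=\int_0^tM_s^2\,ds$. By \eqref{e:mass}, $cH_t\le M_0+Ct+\int_0^tu_s\cdot dE_s$. The martingale has quadratic variation at most $CH_t$, so it is almost surely $o(H_t)$ on $\{H_\infty=\infty\}$. Hence $H_t=O(t)$. \qed

\section{Proof of Theorem \ref{T:exclusion}}

Write $I=\I(S,\cdot)$, and put $v_t=tu_S-z_t$ and $w_t=v_t+N_t$. Then
\begin{equation}\label{e:g}
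\nu_t=g_t\nu_0,\qquad g_t(\alpha)=\exp\big(\la\alpha,w_t\ra+tI(\alpha)\big).
\end{equation}
We show that $v_t=o(t)$ by bounding the two terms of $\la w_t,u_S-u_t\ra$.

Since $x\log x\ge-1$ and $I\le0$ on $S$,
\begin{equation}\label{e:lower}
\la w_t,u_t\ra=\int g_t\log g_t\,d\nu_0+t\,\nu_t(|I|)\ge-M_0+t\,\nu_t(|I|).
\end{equation}

Fix $\varepsilon>0$. Choose $\delta\in(0,\varepsilon]$ such that $|I(\alpha)-I(\beta)|\le\varepsilon$ whenever $\alpha,\beta\in S$ are within distance $\delta$. As $S$ is compact and is the support of $\nu_0$, there is $p>0$ such that every ball of radius $\delta$ centered in $S$ has $\nu_0$-measure at least $p$. Integrating $g_t$ over such a ball centered at $\alpha\in Z(S)$ gives
\[
M_t\ge p\exp\big(\la\alpha,w_t\ra-\varepsilon\|w_t\|-\varepsilon t\big).
\]
Take logarithms, use $\log x\le x$, and integrate in $\alpha$ against a fixed $m\in\Eq(S)$. With $a=m(S)$, this yields
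\begin{equation}\label{e:upper}
\la w_t,u_S\ra\le a\big(\varepsilon\|w_t\|+\varepsilon t+M_t/p\big).
\end{equation}

Now $\frac12\frac d{dt}\|v_t\|^2=\la w_t-N_t,u_S-u_t\ra$. By \eqref{e:lower} and \eqref{e:upper},
\begin{equation}\label{e:energy}
\tfrac12\tfrac d{dt}\|v_t\|^2+t\,\nu_t(|I|)\le a\varepsilon(\|v_t\|+t)+R_t,
\end{equation}
where $R_t=M_0+aM_t/p+\|N_t\|(a\varepsilon+\|u_S-u_t\|)$.

Almost surely $N_t=o(t)$ and, by Proposition \ref{P:basic}, $\int_0^tM_s\,ds=O(t)$. On this event $\int_0^tR_s\,ds=o(t^2)$. There is also a finite $K$, independent of $\varepsilon$, such that $\|v_t\|\le Kt$ and $\int_0^t\nu_s(|I|)\,ds\le Kt$ for large $t$. Integrating \eqref{e:energy} gives
\[
\limsup_{t\to\infty}\frac1{t^2}\Big(\tfrac12\|v_t\|^2+\int_0^ts\,\nu_s(|I|)\,ds\Big)\le\frac{a\varepsilon(K+1)}2 .
\]
Since $\varepsilon$ is arbitrary, the left side is zero. Thus $v_t=o(t)$, which is the first limit in \eqref{e:averages}. For $0<\theta<1$ and large $t$,
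\[
\frac1t\int_0^t\nu_s(|I|)\,ds\le K\theta+\frac1{\theta t^2}\int_0^ts\,\nu_s(|I|)\,ds,
\]
which gives the second.

Finally $w_t=o(t)$, so \eqref{e:g} gives $\nu_t(B)=e^{o(t)}\int_Be^{tI}\,d\nu_0$. Equation \eqref{e:exponent} follows because the $L^t$ norm of $e^I$ on $B$ converges to its $L^\infty$ norm. \qed

\medskip
By the moment bounds in Proposition \ref{P:basic}, both limits in \eqref{e:averages} also hold in $L^2$. Therefore
\begin{equation}\label{e:Q}
Q(h):=\tfrac12\E\|w_h\|^2+h\int_0^h\E\nu_s(|I|)\,ds=o(h^2)\qquad\text{as }h\to\infty .
\end{equation}

\section{Proof of Theorem \ref{T:main}}

We keep the notation of Appendix B. Call a probability measure $\pi$ on $\M(S)$ \emph{balanced} if it is stationary, the mass is $\pi$-integrable, and $\int u\,d\pi=u_S$. Lemma \ref{L:classify} describes the balanced measures. Lemma \ref{L:shift} is the main estimate, and Lemma \ref{L:limit} uses it to show that all limit points are balanced. We then identify the limit in cases (a) and (b).

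By Proposition \ref{P:leaf}, distinct elements of $\Eq(S)$ have disjoint leaves. Let $\Lambda$ be the union of these leaves. For $\nu\in\Lambda$, let $\mathfrak m(\nu)$ be the element of $\Eq(S)$ on the leaf of $\nu$. The map $\mathfrak m$ is Borel, since preimages of compact sets are $\sigma$-compact.

\begin{lemma}\label{L:classify}
If $\pi$ is balanced, then $\pi(\Lambda)=1$ and $\pi=\int\pi_{\mathfrak m(\nu)}\,\pi(d\nu)$.
\end{lemma}

The first step below is related to a strict concavity argument of \citet{RO26}.

\begin{proof}
In this proof, $\nu_0$ is random with law $\pi$ and independent of the noise. Let $S_0\subseteq S$ be its support. Apply Birkhoff's theorem to a countable dense set of continuous functions containing the constant $1$. Almost surely, $\frac1t\int_0^t\nu_s\,ds$ converges to a measure $\bar\nu$ with
\begin{equation}\label{e:birkhoff}
\bar\nu(f)=\E[\nu_0(f)\mid\mathcal J]
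\end{equation}
for continuous $f$, where $\mathcal J$ is the invariant $\sigma$-field.

Theorem \ref{T:exclusion}, applied conditionally on $\nu_0$, gives $u(\bar\nu)=u_{S_0}$ and $\bar\nu(|I_{\bar\nu}|)=0$. These identities are trivial when $\nu_0=0$. By Proposition \ref{P:var}, $\|u_{S_0}\|\le\|u_S\|$. Since $\E u(\bar\nu)=u_S$,
\[
\E\|u(\bar\nu)-u_S\|^2=\E\|u(\bar\nu)\|^2-\|u_S\|^2\le0 .
\]
So $u(\bar\nu)=u_S$ and $I_{\bar\nu}=I$ almost surely. Hence $\E\nu_0(|I|)=\E\bar\nu(|I|)=0$, that is, $S_0\subseteq Z(S)$.

Clearly $\supp\bar\nu\subseteq S_0$. For continuous $f\ge0$, \eqref{e:birkhoff} shows that $\nu_0(f)=0$ almost surely on $\{\bar\nu(f)=0\}$. Letting $\{f>0\}$ run through a countable base of $S$, we obtain $\supp\bar\nu=S_0$ almost surely.

Fix an outcome with these properties. On the span $L_0$ of $S_0$, which contains $u_S=u(\bar\nu)$, consider the convex function
\[
W(y)=\int e^{\la\alpha,y\ra}\nu_0(d\alpha)-\la u_S,y\ra .
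\]
Let $y\in L_0$ be nonzero. If $\la\alpha,y\ra>0$ for some $\alpha\in S_0$, then $W(sy)$ grows exponentially as $s\to\infty$. Otherwise $\la\cdot,y\ra$ is nonpositive and not identically zero on $S_0=\supp\bar\nu$. Then $\la u_S,y\ra=\int\la\alpha,y\ra\,\bar\nu(d\alpha)<0$, and again $W(sy)\to\infty$. So $W$ has a minimizer $y$, at which $u(\nu_0^y)=u_S$. By \eqref{e:E}, $\nu_0^y\in\Eq(S)$, and thus $\nu_0\in\Lambda$.

For bounded continuous $G$, stationarity and Proposition \ref{P:leaf} now give
\[
\pi(G)=\lim_{t\to\infty}\int P_tG(\nu)\,\pi(d\nu)=\int\pi_{\mathfrak m(\nu)}(G)\,\pi(d\nu).\qedhere
\]
\end{proof}

To pass from time averages to fixed times, we compare the population with a copy that is started $h$ time units later in the same environment. Comparing a solution with its time translate is standard for autonomous monotone flows \citep{B73}. Here the factor $e^{tI}$ in \eqref{e:g} produces an extra term of no definite sign. The point is that its expectation telescopes.

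\begin{lemma}\label{L:shift}
Fix $h>0$, and let $\tilde\nu_t$ be the solution started from $\nu_0$ and driven by $\tilde N_t=N_{t+h}-N_h$. Then
\begin{gather}
\sup_{t\ge0}\Big\|\int_t^{t+h}(\E u_s-u_S)\,ds\Big\|^2\le2Q(h),\label{e:window}\\
\int_0^\infty\big(\E\|\nu_{t+h}-\tilde\nu_t\|_{\mathrm{TV}}\big)^2\,dt<\infty.\label{e:shift}
\end{gather}
\end{lemma}

\begin{proof}
Mark the quantities belonging to $\tilde\nu$ with a tilde. The noise cancels in
\[
D_t:=w_{t+h}-\tilde w_t=w_h+\int_0^t(\tilde u_s-u_{s+h})\,ds .
\]
By \eqref{e:g}, $\log g_{t+h}(\alpha)-\log\tilde g_t(\alpha)=\la\alpha,D_t\ra+hI(\alpha)$. Hence the nonnegative quantity
\[
J_t=\int(g_{t+h}-\tilde g_t)(\log g_{t+h}-\log\tilde g_t)\,d\nu_0
\]
satisfies
\[
J_t=-\tfrac12\tfrac d{dt}\|D_t\|^2+h\big(\tilde\nu_t(|I|)-\nu_{t+h}(|I|)\big).
\]
The processes $\tilde\nu$ and $\nu$ have the same law. Put $i(s)=\E\nu_s(|I|)\ge0$. Integrating and taking expectations gives
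\begin{align*}
\tfrac12\E\|D_t\|^2+\int_0^t\E J_s\,ds
&=\tfrac12\E\|w_h\|^2+h\int_0^t\big(i(s)-i(s+h)\big)\,ds\\
&=Q(h)-h\int_t^{t+h}i(s)\,ds\ \le\ Q(h).
\end{align*}
Since $\E D_t=\E w_{t+h}-\E w_t=\int_t^{t+h}(u_S-\E u_s)\,ds$, this proves \eqref{e:window}.

For $x,y>0$ we have $(x-y)^2\le(x+y)(x-y)(\log x-\log y)$. The Cauchy--Schwarz inequality for $\Pr\otimes\nu_0$ therefore gives
\[
\big(\E\|\nu_{t+h}-\tilde\nu_t\|_{\mathrm{TV}}\big)^2\le(\E M_{t+h}+\E M_t)\,\E J_t\le C\,\E J_t,
\]
and \eqref{e:shift} follows.
\end{proof}

\begin{lemma}\label{L:limit}
The laws of $\nu_t$ are tight and their limit points as $t\to\infty$ are balanced. Almost surely the same holds for $\Pi_t$.
\end{lemma}

\begin{proof}
In both cases, Proposition \ref{P:basic} gives tightness and uniform integrability of the mass.

Suppose that the law of $\nu_{t_j}$ converges to $\pi$, where $t_j\to\infty$. Then the law of $\nu_{t_j+s}$ converges to $\pi P_s$ for each $s\ge0$. The bounded Lipschitz metric on $\M(S)$ induces the weak topology and is dominated by the total variation norm. Let $G$ be bounded and Lipschitz for this metric. By \eqref{e:shift},
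\[
\int_0^1|\pi P_{s+h}G-\pi P_sG|\,ds=\lim_{j\to\infty}\int_{t_j}^{t_j+1}|\E G(\nu_{t+h})-\E G(\tilde\nu_t)|\,dt=0 .
\]
The integrand on the left is continuous in $s$, so $\pi P_hG=\pi G$. Thus $\pi$ is stationary. Consequently $\E u_{t_j+s}\to\int u\,d\pi$ for each $s$, and \eqref{e:window} gives
\[
\Big\|\int u\,d\pi-u_S\Big\|^2\le\frac{2Q(h)}{h^2}.
\]
Let $h\to\infty$ and use \eqref{e:Q} to see that $\pi$ is balanced.

For $\Pi_t$ we use a standard argument \citep{EHS15,B18}. For bounded measurable $G$ and $h>0$,
\begin{equation}\label{e:LLN}
\frac1t\int_0^t\big(G(\nu_{s+h})-P_hG(\nu_s)\big)\,ds\to0\quad\text{almost surely}.
\end{equation}
Indeed, the integrals over $[jh,(j+1)h]$ form a bounded martingale difference sequence for even $j$, and another for odd $j$. Apply \eqref{e:LLN} to rational $h$ and a countable measure-determining family of bounded continuous $G$. It shows that almost surely all limit points of $\Pi_t$ are stationary. They are balanced by \eqref{e:averages}.
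\end{proof}

Lemmas \ref{L:classify} and \ref{L:limit} prove the first paragraph of Theorem \ref{T:main} and the convergence to $\pi_m$ in case (a). In that case $\E\nu_t$ converges to the mean measure of $\pi_m$, by uniform integrability. This measure is carried by $Z(S)$ and has patch abundances $u_S$, so it equals $m$.

\subsection*{The limit for finitely many morphs}
In case (b), identify measures on $S$ with vectors in $\R^k_+$. The function \eqref{e:entropy} is continuous and strictly convex, so it has a unique minimizer $m$ on $\Eq(S)$. Since $x\log x$ has derivative $-\infty$ at $0$, every element of $\Eq(S)$ vanishes outside $A=\{j:m_j>0\}$.

Call $\gamma\in\R^k$ a \emph{relation} if $\sum_j\gamma_j\alpha^j=0$ and $\gamma_j=0$ whenever $\alpha^j\notin Z(S)$. Summing coordinates shows that $\sum_j\gamma_j=0$. If $\gamma$ is a relation supported in $A$, then $m+s\gamma\in\Eq(S)$ for small $|s|$. Minimality gives
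\begin{equation}\label{e:first}
\sum_{j\in A}\gamma_j\log(m_j/x_j)=0 .
\end{equation}

Let $\mathcal R$ be the set of $\nu\in\R^k_+$ such that, for every relation $\gamma$,
\begin{equation}\label{e:binomial}
\prod_{\gamma_j>0}\big(\nu\{\alpha^j\}/x_j\big)^{\gamma_j}=\prod_{\gamma_j<0}\big(\nu\{\alpha^j\}/x_j\big)^{-\gamma_j}.
\end{equation}
This set is closed and is a union of leaves. It contains every $\nu_t$, because $X^j_t/x_j=e^{\la\alpha^j,w_t\ra}$ when $\alpha^j\in Z(S)$. So if $\pi$ is a limit point as in Lemma \ref{L:limit}, then $\mathfrak m(\nu)\in\mathcal R\cap\Eq(S)$ for $\pi$-almost every $\nu$.

It remains to show that any $m'\in\mathcal R\cap\Eq(S)$ equals $m$. We follow the uniqueness argument for log-linear models that goes back to \citet{B63}. The vector $\gamma=m'-m$ is a relation supported in $A$. For $\nu=m'$ the left side of \eqref{e:binomial} is positive, so $m'_j>0$ whenever $\gamma_j\ne0$. Take logarithms and subtract \eqref{e:first} to get
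\[
\sum_{\gamma_j\neq0}(m'_j-m_j)(\log m'_j-\log m_j)=0 .
\]
Hence $m'=m$, and $\pi=\pi_m$ by Lemma \ref{L:classify}. Put $\xi_t=\sum_{j\notin A}X^j_t$. Uniform integrability now gives
\begin{equation}\label{e:xi}
\E\xi_t\to0,\qquad\frac1t\int_0^t\xi_s\,ds\to0\quad\text{almost surely}.
\end{equation}

\subsection*{Convergence in total variation}
We may assume $A\neq\emptyset$. Use the notation $L,V,\rho_m$ from the proof of Proposition \ref{P:leaf}, and suppose that $\Sigma$ is positive definite on $L$. Then $N^L$ is a nonsingular Brownian motion in $L$.

By \eqref{e:first}, the vector $(\log(x_j/m_j))_{j\in A}$ is orthogonal to all relations supported in $A$. So it equals $(\la\alpha^j,y_0\ra)_{j\in A}$ for some $y_0\in L$. It follows that $X^A_t=m^{y_t}$, where
\[
dy_t=-\nabla V(y_t)\,dt+dN^L_t-b_t\,dt
\]
and $b_t$ is the projection of $\sum_{j\notin A}X^j_t\alpha^j$ on $L$. As $y\mapsto m^y$ is a homeomorphism, the law of $y_t$ converges weakly to $\rho_m$, and almost surely so do its occupation measures.

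Let $T$ be the time-one transition kernel of \eqref{e:langevin}. That equation is elliptic with smooth coefficients, so $T$ has a continuous density. By Scheff\'e's lemma, $y\mapsto T(y,\cdot)$ is continuous in total variation. Thus the functions $Tf$ with $f$ measurable and $|f|\le1$ are equicontinuous.

We use the following consequence of Girsanov's theorem \citep[Proposition 1]{L13}. If $B$ is a standard Brownian motion and $b$ is an adapted drift, then the law of $(B_s+\int_0^sb)_{s\le1}$ has relative entropy at most $\frac12\E\int_0^1|b_s|^2\,ds$ with respect to Wiener measure.

Condition on the past $\mathcal F_t$. Then $y_{t+1}$ is obtained by solving \eqref{e:langevin} from $y_t$ with the driving path $N^L_{t+s}-N^L_t-\int_t^{t+s}b$. The entropy bound, Pinsker's inequality and \eqref{e:crude} give, for $|f|\le1$,
\begin{equation}\label{e:pinsker}
\big|\E[f(y_{t+1})\mid\mathcal F_t]-Tf(y_t)\big|\le C\,\E\Big[\int_t^{t+1}\|b_s\|^2ds\Bigm|\mathcal F_t\Big]^{1/2}\le C\xi_t .
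\end{equation}
Weak convergence is uniform over bounded equicontinuous families, so $\E Tf(y_t)\to\rho_m(Tf)=\rho_m(f)$ uniformly in $f$. Together with \eqref{e:xi} and \eqref{e:pinsker}, this is convergence in total variation.

Finally, by \eqref{e:LLN}, \eqref{e:xi} and \eqref{e:pinsker}, the time averages of $f(y_s)$ and $Tf(y_s)$ almost surely differ by $o(1)$. Since $Tf$ is continuous, both converge to $\rho_m(f)$. \qed

\section{Proof of Theorem \ref{T:sharp}}

If $\Eq(S)$ is a single point, Theorem \ref{T:main}(a) applies. Otherwise, by the Krein--Milman theorem, $\Eq(S)$ has two distinct extreme points $m$ and $m'$.

The support of an extreme point is finite and linearly independent. Indeed, suppose that $\psi\in L^\infty(m)$ satisfies $\int\psi(\alpha)\,\alpha\,m(d\alpha)=0$. Then $(1\pm s\psi)m\in\Eq(S)$ for small $s$ by \eqref{e:E}, so $\psi=0$. Thus $\psi\mapsto\int\psi(\alpha)\,\alpha\,m(d\alpha)$ is injective from $L^\infty(m)$ to $\R^n$, which gives both claims.

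Choose a continuous function $\varphi$ and numbers $a,a'$ with $m(\varphi)<a<a'<m'(\varphi)$. Let $e_t(\nu_0)$ be the value of $\E\nu_t(\varphi)$ for the process started from $\nu_0$. By Proposition \ref{P:basic} and \eqref{e:crude}, $e_t$ is weakly continuous. Hence the sets
\begin{align*}
O_j&=\{f\in L^1_+(\lambda):e_t(f\lambda)<a\text{ for some }t>j\},\\
O'_j&=\{f\in L^1_+(\lambda):e_t(f\lambda)>a'\text{ for some }t>j\}
\end{align*}
are open. We show that $O_j$ is dense; the same proof works for $O'_j$.

Let $f\in L^1_+(\lambda)$ and $\varepsilon>0$. Since $\lambda(Z(S))=0$, there is $\delta>0$ such that $f_1=f\,\mathbf 1\{\I(S,\cdot)\le-\delta\}$ is within $\varepsilon$ of $f$. Let $S_1\subseteq S$ be the support of $f_1\lambda+\varepsilon m$. Then $m\in\Eq(S_1)$, so $u_{S_1}=u_S$ and $Z(S_1)=\supp m$. This set is linearly independent, so $\Eq(S_1)=\{m\}$. By Theorem \ref{T:main}(a), there is $t>j$ with $e_t(f_1\lambda+\varepsilon m)<a$.

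Each atom of $m$ lies in the support of $\lambda$. Spreading the atoms over small balls according to $\lambda$, we approximate $m$ weakly by measures $f_2\lambda$ of the same mass. For a close enough approximation, $f_1+\varepsilon f_2\in O_j$. This function is within $\varepsilon(1+m(S))$ of $f$, so $O_j$ is dense.

The sets $O_j''=\{f:\lambda(f=0)<1/j\}$ are also dense. They are open, because
\[
\lambda(f'=0)\le\lambda(f\le\eta)+\|f-f'\|_{L^1}/\eta\qquad\text{for all }\eta>0 .
\]
By Baire's theorem, $\bigcap_j(O_j\cap O'_j\cap O''_j)$ is a dense $G_\delta$. For $f$ in this set, $f\lambda$ is equivalent to $\lambda$ and $\E\nu_t(\varphi)$ does not converge. The variables $\nu_t(\varphi)$ are uniformly integrable, so the law of $\nu_t$ does not converge either. \qed

\section{Proof of Theorem \ref{T:ESS}}

Put $\Phi(\alpha)=r(\alpha)/\|\alpha\|$. Let $S\subseteq\Delta$ be compact and convex with $\max_Sr>0$. Then $0\notin\Eq(S)$, so $Z(S)$ is nonempty. By strict concavity it is a single point $\alpha_S$. Hence $\Eq(S)$ consists of one positive multiple of $\delta_{\alpha_S}$, and
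\begin{equation}\label{e:convex}
\I(\alpha_S,\beta)=\I(S,\beta)<0\qquad\text{for }\beta\in S\setminus\{\alpha_S\}.
\end{equation}
Since $\max_{x\ge0}F(x\delta_\alpha)=\frac12(\Phi(\alpha)^+)^2$, Proposition \ref{P:var} shows that $\alpha_S$ is the unique maximizer of $\Phi$ on $S$.

\subsection*{Existence and uniqueness}
By \eqref{e:convex}, $\alpha^*=\alpha_\Delta$ is an ESS, and $\Eq(\Delta)=\{x^*\delta_{\alpha^*}\}$. If $\alpha$ is any strategy with $\I(\alpha,\cdot)\le0$ on $\Delta$, then $r(\alpha)^+\|\alpha\|^{-2}\delta_\alpha\in\Eq(\Delta)$, so $\alpha=\alpha^*$. In particular the ESS is unique.

Let $r(\alpha)>0$. The concave function $\I(\alpha,\cdot)$ vanishes at $\alpha$, and its partial derivatives $d_i$ there are the left sides of \eqref{e:KKT}. It is nonpositive on $\Delta$ exactly when $d_i\le\alpha\cdot d$ for all $i$. As $\alpha\cdot d=-\frac12\alpha\cdot\Sigma\alpha$, this is \eqref{e:KKT}.

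\subsection*{Displacement}
If $\alpha^*\in S=\supp\nu_0$, then $\Eq(S)=\Eq(\Delta)$ by Proposition \ref{P:var}. The quadratic $\I(\alpha^*,\cdot)$ is maximized over $\Delta$ at $\alpha^*$, so
\[
\I(S,\beta)=\I(\alpha^*,\beta)\le-\tfrac12(\beta-\alpha^*)\cdot\Sigma(\beta-\alpha^*).
\]
By \eqref{e:exponent}, $M_t=e^{o(t)}$ and $\nu_t(B_\delta)\le e^{-\delta t+o(t)}$. Theorem \ref{T:main}(a) gives convergence in distribution to the stationary state of the single morph $\alpha^*$. Its abundance has the stated Gamma law by \citet[Section 2]{EHS15}.

\subsection*{Convergence stability}
Let $r(\alpha)>0$, $\alpha\ne\alpha^*$, and $\beta=(1-\theta)\alpha+\theta\alpha^*$ with $0<\theta\le1$. Concavity of $r$ and the triangle inequality give
\[
r(\beta)\ge(1-\theta)\Phi(\alpha)\|\alpha\|+\theta\,\Phi(\alpha^*)\|\alpha^*\|>\Phi(\alpha)\|\beta\|.
\]
So $\Phi(\beta)>\Phi(\alpha)$. The same argument from intermediate points shows that $\Phi$ increases strictly along the segment towards $\alpha^*$. For $S=[\alpha,\beta]$ we therefore have $\alpha_S=\beta$, and $\I(\beta,\alpha)<0$ by \eqref{e:convex}. The Cauchy--Schwarz inequality gives $\I(\alpha,\beta)\ge\|\beta\|(\Phi(\beta)-\Phi(\alpha))>0$.

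Now consider a mutation sequence, and put $G_j=F(x^*\delta_{\alpha^*})-F(m_j)\ge0$. By Proposition \ref{P:var}, $G_j$ is nonincreasing. In particular $F(m_j)\ge F(m_0)>0$, so $m_j\neq0$. Also $\|u(m_j)\|\le\|u_\Delta\|$, so the functions $I_{m_j}$ have a common Lipschitz constant. Since $m_j(I_{m_j})=0$, equation \eqref{e:expand} gives $G_j\le x^*I_{m_j}(\alpha^*)$.

Fix $\eta>0$, and choose $\theta\in(0,1)$ with $\theta\operatorname{diam}\Delta\le\varepsilon/2$. Suppose that $G_j\ge\eta$, and let $\alpha$ be the parent. As $I_{m_j}$ is concave and vanishes at $\alpha$,
\[
I_{m_j}\big((1-\theta)\alpha+\theta\alpha^*\big)\ge\theta\eta/x^* .
\]
Hence $I_{m_j}\ge\theta\eta/(2x^*)$ on a ball in $\Delta$ around this point, with a fixed radius in $(0,\varepsilon/2]$ that does not depend on $j$ or $\alpha$. The mutant falls in this ball with conditional probability at least some fixed $p>0$. When it does, \eqref{e:expand} gives
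\[
F(m_{j+1})\ge\max_{s\ge0}F(m_j+s\delta_{\beta_j})=F(m_j)+\frac{I_{m_j}(\beta_j)^2}{2\|\beta_j\|^2}\ge F(m_j)+c\eta^2 .
\]
This can happen only finitely often. By the conditional Borel--Cantelli lemma, it would almost surely happen infinitely often on the event that $G_j\ge\eta$ for all $j$. That event is therefore null, and $G_j\to0$ almost surely. The set $\{F\ge0\}$ is compact and $F$ has a unique maximizer, so $m_j\to x^*\delta_{\alpha^*}$. \qed

\end{document}
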